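\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathcal{F}}
\newcommand\cat{{}^{\frown}}
\newcommand\rest{{\upharpoonright}}
\newcommand\cone{\operatorname{Cone}}
\newcommand\cf{\operatorname{cf}}
\newcommand\Col{\operatorname{Col}}
\newcommand\Ext{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Partition theorems for dense linear orders of singular cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta_\alpha$ be Hausdorff's analogue at $\aleph_\alpha$ of the order type
of the rationals. In 1971 Erd\H{o}s, Milner and Rado showed that the GCH implies
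$\eta_\alpha\to(\eta_\alpha,\aleph_0)^2$ for regular $\aleph_\alpha$. They left
open whether $\eta_\omega\to(\eta_\omega,\aleph_0)^2$, or even
$\eta_\omega\to(\eta_\omega,3)^2$. We prove that both relations are independent
of ZFC${}+{}$GCH, relative to large cardinals. They fail after one Cohen real is
added, and they hold after infinitely many supercompact cardinals are collapsed
to the $\aleph_n$. In the second model every finite coloring of the pairs from
$\eta_\omega$ takes at most six values on some copy of $\eta_\omega$, and six is
best possible.

For uncountable cofinality there is no such independence: we prove in ZFC that
$\eta_\alpha\nrightarrow(\eta_\alpha,3)^2$ whenever $\aleph_\alpha$ is a singular
strong limit cardinal of uncountable cofinality.
\end{abstract}

\section{Introduction}\label{sec.intro}

Let $\kappa$ be an infinite cardinal and let ${}^{\kappa>}2$ be the tree of binary
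sequences of length less than $\kappa$. We write $\lg(s)$ for the length of $s$,
$s\wedge t$ for the longest common initial segment of $s$ and $t$, and $\cone(s)$
for the set of all $t\supseteq s$. We agree that $s\rest\gamma=s$ when
$\gamma\ge\lg(s)$. Compare two sequences at the first place where they differ,
using the convention
\[
0<\text{undefined}<1 .
\]
This gives a dense linear order $\Q_\kappa=({}^{\kappa>}2,<)$. For
$\kappa=\aleph_\alpha$ its order type is $\eta_\alpha$. Indeed, appending a $1$
and then zeros to each node identifies $\Q_\kappa$ with the usual representative
of $\eta_\alpha$, the lexicographically ordered set of binary
$\omega_\alpha$-sequences that have a last $1$. These orders go back to Felix
Hausdorff \cite{Ha}. The type $\eta_0$ is that of the rationals, and under the GCH
$\Q_\kappa$ is a universal linear order of size $\kappa$. By a \emph{copy} of
$\Q_\kappa$ we mean a subset of $\Q_\kappa$ of the same order type.

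The relation $\eta_\alpha\to(\eta_\alpha,\mu)^2$ says that every graph on
$\Q_{\aleph_\alpha}$ has an independent set of order type $\eta_\alpha$ or a
complete subgraph with $\mu$ vertices. The relation
$\eta_\alpha\to(\eta_\alpha)^2_{<\omega,t}$ says that every coloring of the pairs
with finitely many colors takes at most $t$ values on some copy.

The Erd\H{o}s--Dushnik--Miller theorem \cite{DM} gives
$\kappa\to(\kappa,\aleph_0)^2$ for every infinite cardinal, regular or singular.
Paul Erd\H{o}s and Richard Rado \cite[Theorem 6]{ER} strengthened the countable
case to $\eta_0\to(\eta_0,\aleph_0)^2$. Together with Eric Milner \cite{EMR} they
proved that under the GCH
\[
\eta_\alpha\to(\eta_\alpha,\aleph_0)^2\qquad\text{whenever $\aleph_\alpha$ is regular.}
\]
Their paper leaves open the first singular case, namely whether
\[
\eta_\omega\to(\eta_\omega,\aleph_0)^2\qquad\text{or at least}\qquad
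\eta_\omega\to(\eta_\omega,3)^2 .
\]

More has since been learned about regular cardinals. Erd\H{o}s, Andr\'as Hajnal
and Milner \cite{EHM} obtained further relations under the GCH. Chris
Lambie-Hanson and Thilo Weinert \cite[Theorem 2.9]{LHW} proved in ZFC that
$\tau\to(\varphi,n)^2$ for finite $n$ whenever $\kappa$ is regular, $\tau$ is a
$\kappa$-saturated order type and $|\varphi|=\kappa$. Mirna D\v{z}amonja, Jean
Larson and William Mitchell \cite{DLM}, using a theorem of Saharon Shelah
\cite{Sh288}, found the exact number of unavoidable colors for $m$-element subsets
of $\Q_\kappa$ when $\kappa$ remains measurable after sufficiently many Cohen
subsets are added to it. For pairs that number is two. Shelah \cite{Sh289} also
proved the consistency of general positive partition theorems for graphs and
models in which the host may be larger than the target. In the other direction,
Hajnal and P\'eter Komj\'ath \cite{HK} forced an order type $\varphi$ of size
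$\aleph_1$ with $\psi\nrightarrow[\varphi]^2_{\omega_1}$ for all order types
$\psi$. We know of no earlier result that decides
$\eta_\alpha\to(\eta_\alpha,3)^2$ for a singular $\aleph_\alpha$ in any model.

Our first two theorems show that the GCH does not decide either of the relations
of Erd\H{o}s, Milner and Rado.

\begin{theorem}\label{thm.cohen}
In any extension by one Cohen real,
$\eta_\alpha\nrightarrow(\eta_\alpha,3)^2$ for every singular $\aleph_\alpha$ of
countable cofinality. In particular, $\eta_\omega\nrightarrow(\eta_\omega,3)^2$ is
consistent with the GCH.
\end{theorem}

\begin{theorem}\label{thm.positive}
If the existence of infinitely many supercompact cardinals is consistent, then so
is the GCH together with
\[
\eta_\omega\to(\eta_\omega,\aleph_0)^2\qquad\text{and}\qquad
\eta_\omega\to(\eta_\omega)^2_{<\omega,6}.
\]
\end{theorem}

Theorem \ref{thm.six} shows in ZFC that $6$ cannot be lowered. The remaining
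singular cardinals behave differently, since for them the GCH gives an outright
negative answer.

\begin{theorem}\label{thm.uncountable}
If $\aleph_\alpha$ is a singular strong limit cardinal of uncountable cofinality,
then $\eta_\alpha\nrightarrow(\eta_\alpha,3)^2$.
\end{theorem}

In Section \ref{sec.hom} we introduce a filter extension principle and state the
homogeneity theorem that follows from it. In Section \ref{sec.upper} we define six
types of pairs and deduce Theorem \ref{thm.positive}. In Section \ref{sec.lower}
we show that all six types occur in every copy, and we prove Theorem
\ref{thm.cohen}. Section \ref{sec.unc} proves Theorem \ref{thm.uncountable}.
Section \ref{sec.proof} supplies the proofs postponed from Section \ref{sec.hom},
and Section \ref{sec.remarks} lists some questions.

We close the introduction with conventions and background. A poset is
\emph{$\rho$-closed} if descending sequences of length less than $\rho$ have lower
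bounds, and $q\le p$ means that $q$ is stronger than $p$. Filters are proper. A
\emph{finite coloring} is a function with finite range. Standard facts about
cardinal arithmetic and forcing can be found in \cite{Je} and \cite{Cu}.

\begin{lemma}\label{lem.basic}
Let $\kappa$ and $\mu$ be infinite cardinals.
\begin{enumerate}
\item[(a)] Cones are convex in $\Q_\kappa$. If $s\le t$, then
$s\le s\wedge t\le t$, and $s\rest\gamma\le t\rest\gamma$ for all $\gamma$.
\item[(b)] If $B$ is a copy of $\Q_\kappa$ and $x<y$ are in $B$, then
$B\cap(x,y)$ contains a copy of $\Q_\kappa$.
\item[(c)] $\Q_\kappa$ has an increasing sequence of length $\kappa$, while
${}^{\mu\ge}2$ has none of length $\mu^+$.
\item[(d)] If $\cf\kappa>\omega$ and $x_0<x_1<\dots<y_1<y_0$ lie in a copy $B$ of
$\Q_\kappa$, then some $z\in B$ satisfies $x_n<z<y_n$ for all $n$.
\item[(e)] A function from an order of type $\eta_1$ to a countable set is
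constant on a subset of type $\eta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. In (b) and (d) we may assume that
$B=\Q_\kappa$. The interval $(x,y)$ contains $\cone(x\cat1)$ if $\lg(x)\ge\lg(y)$,
and contains $\cone(y\cat0)$ otherwise. Every cone is a copy, so (b) follows.

For (c), the sequences of ones form an increasing $\kappa$-sequence. The order
${}^{\mu\ge}2$ embeds in the lexicographic order on ${}^\mu3$, hence in that on
${}^\mu2$, which has no increasing $\mu^+$-sequence \cite[Chapter 9]{Je}.

For (d), the given points lie in $\Q_\lambda$ for some regular uncountable
$\lambda\le\kappa$. For regular $\lambda$, any two subsets $X<Y$ of $\Q_\lambda$ of
size less than $\lambda$ have a point strictly between them. A proof of this
classical fact is in \cite[Section 1]{DLM}.

For (e), let the domain be $\Q_{\omega_1}$. Some fiber $Y$ of the function is
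cofinal above some node $w$, meaning that every extension of $w$ has an extension
in $Y$. Otherwise we could extend countably many times to reach a node whose cone
misses every fiber. By recursion on $t\in\Q_{\omega_1}$, choose $f(t)\in Y$
extending $w$ and all the nodes $f(t\rest i)\cat t(i)$ with $i<\lg(t)$. Then $f$ is
an order embedding.
\end{proof}

\section{Homogeneous embeddings}\label{sec.hom}

This section states the partition theorem for products on which the positive
result rests. By Sierpi\'nski's coloring, any such theorem has to allow the color
of a pair to depend on an auxiliary well-ordering.

\begin{definition}\label{def.pattern}
A \emph{doubly ordered set} is a triple $(\Theta,<,\prec)$ in which $<$ is a linear
order and $\prec$ is a well-order of $\Theta$. The \emph{pattern} of
$(a,b)\in\Theta^2$ records how $a$ and $b$ compare in the two orders. There are five
possible patterns: equality, and four \emph{proper} patterns.
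\end{definition}

If $<$ is neither a well-order nor the reverse of one, then the two orders agree on
some pair and disagree on another, so all the patterns occur.

\begin{definition}\label{def.hom}
For $i<m$, let $\Theta_i$ be doubly ordered, let $L_i$ be linearly ordered, and let
$e_i:(\Theta_i,<)\to L_i$ be an order embedding. For $a\in\prod_{i<m}\Theta_i$ put
$e(a)=\langle e_i(a(i)):i<m\rangle$. The sequence $\langle e_i:i<m\rangle$ is
\emph{homogeneous} for a coloring $c$ of $(\prod_{i<m}L_i)^2$ if $c(e(a),e(b))$
depends only on the sequence of patterns of the pairs $(a(i),b(i))$, $i<m$. A longer
sequence of embeddings is homogeneous for $c$ if its first $m$ terms are.
\end{definition}

The next principle says that sufficiently complete filters can be extended to
generic ultrafilters by closed forcing.

\begin{definition}\label{def.ext}
Let $\rho$ be regular and uncountable, and let $\F$ be a $\rho^+$-complete filter on
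a set $X$. A \emph{$\rho$-system over $\F$} consists of a nonempty $\rho$-closed
poset $R$ and $\rho^+$-complete filters $\F_p$ on $X$, for $p\in R$, such that
\begin{enumerate}
\item[(i)] $\F\subseteq\F_p\subseteq\F_q$ whenever $q\le p$;
\item[(ii)] if $Y\subseteq X$ and $Y\notin\F_p$, then $X\setminus Y\in\F_q$ for some
$q\le p$.
\end{enumerate}
We write $\Ext(\rho)$ for the statement that $\rho$ is regular and uncountable and
that there is a $\rho$-system over every $\rho^+$-complete filter.
\end{definition}

Every $\rho$-system has the following further property.
\begin{enumerate}
\item[(iii)] If $p\in R$ and $g$ is a function on $X$ with at most $\rho$ values,
then for some $q\le p$ the function $g$ is constant on a member of $\F_q$.
\end{enumerate}
To see this, note that the complements of the fibers of $g$ cannot all belong to
$\F_p$, and apply (ii) to one that does not.

The next two theorems are proved in Section \ref{sec.proof}. The second uses only
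standard properties of a model studied by Menachem Magidor \cite{Ma}.

\begin{theorem}[Homogeneity Theorem]\label{thm.hom}
Suppose that $\kappa$ is an uncountable strong limit cardinal and that $\Ext(\rho)$
holds for unboundedly many $\rho<\kappa$. Let $\Theta_n$, $n<\omega$, be doubly
ordered sets of size less than $\kappa$. Then there are infinite cardinals
$\rho_n<\kappa$ such that the lexicographic orders $L_n={}^{\rho_n}2$ have the
following property. Given countably many finite colorings, each defined on
$(\prod_{i<m}L_i)^2$ for some $m<\omega$, there is a single sequence of order
embeddings $e_n:\Theta_n\to L_n$ that is homogeneous for all of them.
\end{theorem}

\begin{theorem}\label{thm.model}
If the existence of infinitely many supercompact cardinals is consistent, then so
is the GCH together with $\Ext(\aleph_n)$ for all $n$ with $1\le n<\omega$.
\end{theorem}

\section{Upper bound for countable cofinality}\label{sec.upper}

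In this section and the next, $\kappa$ is a singular cardinal of countable
cofinality and $\kappa_0<\kappa_1<\cdots$ are infinite cardinals with supremum
$\kappa$.

\begin{definition}\label{def.height}
Let $C_n={}^{\kappa_n\ge}2$, and define $\pi_n:\Q_\kappa\to C_n$ by
$\pi_n(s)=s\rest\kappa_n$. The \emph{height} $h(s)$ is the least $n$ with
$\lg(s)<\kappa_n$. For $s\ne t$, let $\Delta(s,t)$ be the least $k$ with
$\pi_k(s)\ne\pi_k(t)$.
\end{definition}

Observe that $\Delta(s,t)\le\min(h(s),h(t))$, and that $\pi_n(s)\ne\pi_n(t)$ for
all $n\ge\Delta(s,t)$.

We now fix a second order on $\Q_\kappa$. Well-order $C_0$ arbitrarily. Given the
well-order of $C_n$, order the elements of $C_{n+1}$ by their images under $\pi_n$,
and well-order each fiber of $\pi_n$ arbitrarily. Since $\pi_n$ is the identity on
$C_n$, each of these well-orders extends the previous one. Their union is a linear
order $\prec$ of $\Q_\kappa$, and each $(C_n,<,\prec)$ is doubly ordered. We use the
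word pattern for pairs from $(\Q_\kappa,<,\prec)$ as well. Every $\pi_n$ is weakly
increasing for both orders, so
\begin{equation}\label{eq.pattern}
(\pi_n(s),\pi_n(t))\text{ has the same pattern as }(s,t)
\text{ whenever }n\ge\Delta(s,t).
\end{equation}

\begin{definition}\label{def.type}
For $s<t$ in $\Q_\kappa$, the \emph{type} of $\{s,t\}$ records whether $s\prec t$,
and which of $h(s)<h(t)$, $h(s)=h(t)$ and $h(s)>h(t)$ holds. Thus there are six
types.
\end{definition}

The device of including well-orderings of the levels of the tree in the type of a
tuple is due to Shelah \cite{Sh288}, and was applied to $\Q_\kappa$ in \cite{DLM}.

\begin{lemma}\label{lem.infinite}
For each type there is an infinite subset of $\Q_\kappa$ all of whose pairs have
that type.
\end{lemma}

\begin{proof}
The nodes of finite length have height $0$, and they include an infinite
$<$-increasing sequence and an infinite $<$-decreasing sequence. Each of these has a
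$\prec$-increasing subsequence. This covers the two types with equal heights.

Each of the other four types corresponds to a proper pattern $\tau$ of the pair
$(s,t)$, listed so that $h(s)<h(t)$. Let $u_{-1}=\emptyset$. The nodes of length
$\kappa_n$ that extend $u_{n-1}$ are neither well-ordered nor reverse well-ordered by
$<$, so we can choose two of them, $s_n$ and $u_n$, such that $(s_n,u_n)$ has pattern
$\tau$. Then $h(s_n)=n+1$. For $n<m$ we have $\pi_n(s_n)=s_n$ and $\pi_n(s_m)=u_n$,
so $(s_n,s_m)$ has pattern $\tau$ by \eqref{eq.pattern}.
\end{proof}

\begin{theorem}\label{thm.upper}
Suppose that $\kappa$ is a strong limit and that $\Ext(\rho)$ holds for unboundedly
many $\rho<\kappa$. For every finite coloring $c$ of $[\Q_\kappa]^2$ there is an
order embedding $\varphi:\Q_\kappa\to\Q_\kappa$ such that the color of
$\{\varphi(s),\varphi(t)\}$ depends only on the type of $\{s,t\}$.
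\end{theorem}

\begin{proof}
Regard $c$ as a symmetric function on $\Q_\kappa^2$ that is constant on the diagonal.
Let $L_n={}^{\rho_n}2$ be given by Theorem \ref{thm.hom} for
$\Theta_n=(C_n,<,\prec)$. For $x\in\prod_{i<m}L_i$, let
\[
\bar x=x(0)\cat x(1)\cat\cdots\cat x(m-1)\in\Q_\kappa .
\]
If two such sequences $x,y$, possibly of different lengths, first differ at a
coordinate $i$ where both are defined, then $\bar x<\bar y$ if and only if
$x(i)<y(i)$.

For $n\le m<\omega$, color $(x,y)\in(\prod_{i<m}L_i)^2$ by
$c(\overline{x\rest n},\bar y)$. Choose $\langle e_i:i<\omega\rangle$ homogeneous for
all these colorings. Suppose $a\in\prod_{i<n}C_i$ and $b\in\prod_{i<m}C_i$, where
$n\le m$. By filling out $a$ with the last $m-n$ coordinates of $b$, we see that
$c(\overline{e(a)},\overline{e(b)})$ depends only on $n$, $m$ and the patterns of
$(a(i),b(i))$ for $i<n$.

For a proper pattern $\tau$ and $k<n\le m$, let $d_\tau(k,n,m)$ be this color when the
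pattern is equality for $i<k$ and is $\tau$ for $k\le i<n$. By Ramsey's theorem there
is an infinite set $I=\{i_0<i_1<\cdots\}\subseteq\omega$ such that, for each $\tau$,
the function $d_\tau(k,n,m)$ is constant on triples $k<n<m$ from $I$, and the function
$d_\tau(k,n,n)$ is constant on pairs $k<n$ from $I$.

For $s\in\Q_\kappa$, define a sequence $a_s$ of length $i_{2h(s)+1}$ by
\[
a_s(i)=\begin{cases}
\emptyset,&\text{if }i<i_0,\\
\pi_j(s),&\text{if }i_{2j}\le i<i_{2j+2}.
\end{cases}
\]
In the second case $j\le i$, so $a_s(i)\in C_i$. Put $\varphi(s)=\overline{e(a_s)}$.

Consider distinct $s,t$, named so that $h(s)<h(t)$, or else $h(s)=h(t)$ and $s<t$. Let
$\tau$ be the pattern of $(s,t)$ and let $k=\Delta(s,t)\le h(s)$. By
\eqref{eq.pattern}, the pattern of $(a_s(i),a_t(i))$ is equality for $i<i_{2k}$ and is
$\tau$ for $i_{2k}\le i<i_{2h(s)+1}$. Hence $\varphi$ preserves the order of $s$ and
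$t$, and
\[
c(\varphi(s),\varphi(t))=d_\tau(i_{2k},\,i_{2h(s)+1},\,i_{2h(t)+1}).
\]
By the choice of $I$, this value depends only on $\tau$ and on whether $h(s)=h(t)$.
Both are determined by the type of $\{s,t\}$.
\end{proof}

\begin{cor}\label{cor.upper}
If $\kappa=\aleph_\alpha$ satisfies the hypotheses of Theorem \ref{thm.upper}, then
$\eta_\alpha\to(\eta_\alpha)^2_{<\omega,6}$ and
$\eta_\alpha\to(\eta_\alpha,\aleph_0)^2$.
\end{cor}

\begin{proof}
The range of $\varphi$ witnesses the first relation. For the second, apply the theorem
to the edge relation of a graph. If the pairs of some type are sent to edges, then Lemma
\ref{lem.infinite} gives an infinite complete subgraph. Otherwise the range of $\varphi$
is independent.
\end{proof}

Theorem \ref{thm.positive} follows from Corollary \ref{cor.upper} and Theorem
\ref{thm.model}.

\section{Lower bounds for countable cofinality}\label{sec.lower}

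We keep the notation of Section \ref{sec.upper}, but assume nothing about cardinal
arithmetic. Both results of this section come from the fact that every copy of
$\Q_\kappa$ branches widely at a single level.

\begin{lemma}\label{lem.wide}
Let $B$ be a copy of $\Q_\kappa$. There are $k<\omega$ and $A\subseteq C_k$ of order type
$\eta_1$ such that $\Delta(a,b)=k$ for all distinct $a,b\in A$, and for every $a\in A$
the set
\[
I_a=\{h(s):s\in B,\ \pi_k(s)=a\}
\]
is infinite.
\end{lemma}

\begin{proof}
The order $\Q_{\omega_1}$ embeds in the level ${}^{\omega_1}2$ of $\Q_\kappa$. Taking
the two immediate successors of each node in the image, and transferring them to $B$, we
obtain $x_z<y_z$ in $B$ for $z\in\Q_{\omega_1}$ such that $y_z<x_{z'}$ whenever $z<z'$.

Fix $z$ and let $n=\max(h(x_z),h(y_z))$. By Lemma \ref{lem.basic}(b,c), the set
$B\cap(x_z,y_z)$ has an increasing $\kappa_n^+$-sequence and $C_n$ has none. So there are
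$s<t$ in this set with $\pi_n(s)=\pi_n(t)$. Call the common value $u_z$; it has length
$\kappa_n$. The convex set $\cone(u_z)$ contains $s$ and omits $x_z$ and $y_z$, so it lies
inside $(x_z,y_z)$. It also contains $B\cap(s,t)$, which by Lemma \ref{lem.basic}(b,c) is
not a subset of any $C_m$. Thus $h$ is unbounded on $B\cap\cone(u_z)$.

The map $z\mapsto u_z$ is increasing. By Lemma \ref{lem.basic}(e), there is a set $U$ of
type $\eta_1$ consisting of nodes $u_z$ of a single length $\kappa_n$. Let $k\le n$ be the
largest value of $\Delta$ on pairs from $U$, and suppose it is attained at $u<v$. Choose
$U'\subseteq U\cap(u,v)$ of type $\eta_1$. For $j<k$ the weakly increasing map $\pi_j$
agrees on $u$ and $v$, so it is constant on $U'$. By the maximality of $k$, the map $\pi_k$
is injective on $U'$. Hence $A=\pi_k[U']$ is as required.
\end{proof}

\begin{theorem}\label{thm.six}
Every copy of $\Q_\kappa$ contains pairs of all six types. Hence, for
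$\kappa=\aleph_\alpha$, we have $\eta_\alpha\nrightarrow(\eta_\alpha)^2_{<\omega,5}$.
\end{theorem}

\begin{proof}
Given a copy $B$, take $k$, $A$ and the sets $I_a$ from Lemma \ref{lem.wide}. By Lemma
\ref{lem.basic}(e) we may assume that two fixed numbers $l<l'$ belong to every $I_a$.
There are $a<b$ in $A$ with $a\prec b$, and there are $a<b$ in $A$ with $b\prec a$. In
either case we can choose $s,t\in B$ with $\pi_k(s)=a$ and $\pi_k(t)=b$ so that
$(h(s),h(t))$ is any one of $(l,l')$, $(l,l)$ and $(l',l)$. By \eqref{eq.pattern}, these
pairs have all six types.
\end{proof}

We turn to the Cohen real. The idea of defining a coloring from a name for the linear
order comes from Hajnal and Komj\'ath \cite{HK}. Here we also need to exclude triangles,
and we arrange that a triangle would contradict the transitivity of the order.

\begin{lemma}\label{lem.cohen}
Let $r\in{}^\omega2$ be a Cohen real over $V$. In $V[r]$, for every linear order $K$ there
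is a graph $\Gamma$ on $K\times\omega$ with the following properties.
\begin{enumerate}
\item[(1)] Adjacent vertices differ in both coordinates.
\item[(2)] Each vertex has at most one neighbor in each set $\{b\}\times\omega$.
\item[(3)] $\Gamma$ has no triangle.
\item[(4)] If $A\subseteq K$ has type $\eta_1$ and $I_a\subseteq\omega$ is infinite for
each $a\in A$, then $\{(a,l):a\in A,\ l\in I_a\}$ contains an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $K=(\lambda,\lhd)$ for a cardinal $\lambda$. Fix a name for $\lhd$,
denoted by the same symbol, which every condition in ${}^{\omega>}2$ forces to be a linear
order of $\lambda$. For $l<l'$ let $n(l,l')=2^l3^{l'}$. This function is injective, and
$n(l,l')>l'$. For $l<l'$, join $(a,l)$ to $(b,l')$ if and only if
\begin{equation}\label{eq.edge}
r\rest l\ \Vdash\ \bigl(a\lhd b\iff\dot r(n(l,l'))=1\bigr),
\end{equation}
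where the forcing relation is that of $V$. There are no other edges.

The condition $r\rest l$ does not decide $\dot r(n(l,l'))$, so \eqref{eq.edge} implies
$a\ne b$. This proves (1).

Suppose that $(a,l)$ is adjacent to $(b,l')$ and to $(b,l'')$, where $l'\ne l''$. The two
edges involve different bits $\dot r(n')$ and $\dot r(n'')$, with $n',n''>l$. The condition
$r\rest l$ extends the conditions that appear in \eqref{eq.edge} for both edges. So it
forces each of the two bits to equal the truth value of a specified one of $a\lhd b$ and
$b\lhd a$. It therefore decides whether $\dot r(n')=\dot r(n'')$, which is impossible. This
proves (2).

Suppose that $(a_0,l_0)$, $(a_1,l_1)$, $(a_2,l_2)$ form a triangle, with $l_0<l_1<l_2$. Then
$r\rest l_1$ forces all three equivalences in \eqref{eq.edge}. The numbers $n(l_0,l_1)$,
$n(l_1,l_2)$ and $n(l_0,l_2)$ are distinct and greater than $l_1$. Some extension of
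$r\rest l_1$ gives the corresponding bits the values $1$, $1$ and $0$. This extension forces
$a_0\lhd a_1\lhd a_2$ and forces that $a_0\lhd a_2$ fails. The contradiction proves (3).

For (4), let $f:\Q_{\omega_1}\to A$ be an order isomorphism in $V[r]$. Choose a name
$\dot f$ and $m<\omega$ such that $r\rest m$ forces $\dot f$ to be an order embedding of the
$\Q_{\omega_1}$ of the extension into $(\lambda,\lhd)$. Let $W$ be the tree
${}^{\omega_1>}(\omega\times2)$ as computed in $V$. Each $w\in W$ gives a name $\dot x_w$ for
a binary sequence of length $\lg(w)$: if $w(\xi)=(n,\varepsilon)$, then
\[
\dot x_w(\xi)=\dot r(n)+\varepsilon\pmod 2 .
\]
In $V[r]$, let $a_w\in A$ be the value of $\dot f(\dot x_w)$. Since $I_{a_w}$ is infinite, we
can choose $l_w<l'_w$ in $I_{a_w}$ such that $l_w\ge m$ and
$r\rest l_w\Vdash\dot f(\dot x_w)=a_w$.

The tree $W$ is countably closed in $V$ and Cohen forcing is ccc. By Easton's lemma, in
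$V[r]$ the intersection of countably many dense open subsets of $W$ is dense. It follows that
for some $l<l'$ the set
\[
W'=\{w\in W:(l_w,l'_w)=(l,l')\}
\]
is cofinal above some $w^*\in W$. Otherwise, for each pair $(l,l')$ the nodes with no
extension in the corresponding set would form a dense open set, and no node can lie in all
of these dense open sets.

Let $n=n(l,l')$, and choose $v,w\in W'$ with $v\supseteq w^*\cat\langle(n,1)\rangle$ and
$w\supseteq w^*\cat\langle(n,0)\rangle$. It is forced that $\dot x_v$ and $\dot x_w$ first
differ at $\lg(w^*)$, and that $\dot x_v<\dot x_w$ if and only if $\dot r(n)=1$. Therefore
$r\rest l$ forces that $a_v\lhd a_w$ if and only if $\dot r(n)=1$. So $(a_v,l)$ is adjacent
to $(a_w,l')$, and $l\in I_{a_v}$ and $l'\in I_{a_w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cohen}]
Work in $V[r]$ with $\kappa=\aleph_\alpha$. For each $k$, let $\Gamma_k$ be the graph given by
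Lemma \ref{lem.cohen} for $(C_k,<)$. Join distinct $s,t\in\Q_\kappa$ if and only if, for
$k=\Delta(s,t)$, the vertices $(\pi_k(s),h(s))$ and $(\pi_k(t),h(t))$ are adjacent in
$\Gamma_k$.

Suppose that $s,t,u$ form a triangle, and let $k$ be the least value of $\Delta$ on its three
pairs. If $\pi_k(s)$, $\pi_k(t)$ and $\pi_k(u)$ are distinct, then all three values of
$\Delta$ are $k$, and we get a triangle in $\Gamma_k$, contrary to (3). Otherwise we may
assume that $\pi_k(s)\ne\pi_k(t)=\pi_k(u)$. Then $\Delta(s,t)=\Delta(s,u)=k$, so $h(t)=h(u)$ by
(2). But adjacent nodes have different heights by (1). So there is no triangle.

Let $B$ be a copy of $\Q_\kappa$, and take $k$, $A$ and the sets $I_a$ from Lemma
\ref{lem.wide}. By (4) and (1), there are distinct $a,b\in A$, $l\in I_a$ and $l'\in I_b$ such
that $(a,l)$ and $(b,l')$ are adjacent in $\Gamma_k$. Choose $s,t\in B$ with
$(\pi_k(s),h(s))=(a,l)$ and $(\pi_k(t),h(t))=(b,l')$. Then $\Delta(s,t)=\Delta(a,b)=k$, so $s$
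and $t$ are adjacent. Thus no copy is independent.

The last sentence of the theorem follows because Cohen forcing preserves the GCH.
\end{proof}

\section{Triangle-free graphs for uncountable cofinality}\label{sec.unc}

In this section $\kappa$ is a singular strong limit cardinal and $\theta=\cf\kappa>\omega$.
Fix a continuous increasing sequence $\langle\kappa_\xi:\xi<\theta\rangle$ of strong limit
cardinals above $\theta$ with supremum $\kappa$, and let
$E=\{\delta<\theta:\cf\delta=\omega\}$. Then $|\Q_{\kappa_\xi}|=\kappa_\xi$ for all $\xi$, and
$\kappa_\delta^{\aleph_0}=2^{\kappa_\delta}$ for $\delta\in E$.

The plan is to let the nodes of length $\kappa_\delta$ guess the sets $B\cap\Q_{\kappa_\delta}$,
for copies $B$, by a diagonalization in the manner of Bernstein. Each node then has fewer than
$\theta$ guesses below it, and we give it one neighbor in each.

\begin{definition}\label{def.trap}
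Let $\delta\in E$, $D\subseteq\Q_{\kappa_\delta}$ and $u\in{}^{\kappa_\delta}2$. We say that $D$
\emph{traps} $u$ if there are $x_0<x_1<\dots<y_1<y_0$ in $D$ such that for each
$\gamma<\kappa_\delta$ there is $n$ with $x_n,y_n\in\cone(u\rest\gamma)$. The set $D$ is
\emph{$\delta$-rich} if it traps $2^{\kappa_\delta}$ nodes of length $\kappa_\delta$.
\end{definition}

Since cones are convex, $x_n$ and $y_n$ then extend $u\rest\gamma$ for all large $n$, so the
two sequences determine $u$. Consequently a $\delta$-rich set $D$ has
$|D|^{\aleph_0}\ge2^{\kappa_\delta}$. As $\kappa_\delta$ is a strong limit, this gives
$|D|=\kappa_\delta>\theta$.

\begin{lemma}\label{lem.trap}
Suppose that $B$ is a copy of $\Q_\kappa$ and that $D\subseteq B$ traps $u$, with witnesses
$x_n,y_n$. Then $B\cap\cone(u)\ne\emptyset$, and $x_n<u<y_n$ for all $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.basic}(d), some $z\in B$ lies in all the intervals $(x_n,y_n)$. By convexity
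$z$ extends every proper initial segment of $u$, and hence extends $u$. The convex set
$\cone(u)$ contains $z$ and omits the shorter nodes $x_n$ and $y_n$, so it lies between them.
\end{proof}

The claim in the next proof is a rank version of an argument familiar from the combinatorics
of Namba trees; compare \cite{RS}.

\begin{lemma}\label{lem.rich}
For every copy $B$ of $\Q_\kappa$ there is $\delta\in E$ such that $B\cap\Q_{\kappa_\delta}$ is
$\delta$-rich.
\end{lemma}

\begin{proof}
In this proof an \emph{interval} is a closed interval $[x,y]$ of $\Q_\kappa$ with $x<y$ in $B$.
It is a \emph{$\delta$-interval} if $x,y\in\Q_{\kappa_\delta}$. For each interval $J$ and each
$\xi<\theta$, fix a family $\mathcal J(J,\xi)$ of $\kappa_\xi^+$ pairwise disjoint intervals
that lie strictly between the endpoints of $J$ and are disjoint from $\Q_{\kappa_\xi}$. Such a
family exists: Lemma \ref{lem.basic}(b,c) gives $\kappa_\xi^+$ disjoint intervals strictly
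inside $J$, and at most $\kappa_\xi$ of them meet $\Q_{\kappa_\xi}$.

\begin{claim}
There are $\delta\in E$ and a nonempty family $\mathcal K$ of $\delta$-intervals such that
$|\mathcal K\cap\mathcal J(J,\xi)|=\kappa_\xi^+$ for all $J\in\mathcal K$ and $\xi<\delta$.
\end{claim}

\begin{proof}
Suppose not. For each $\delta\in E$, remove the $\delta$-intervals one at a time, always
removing an interval $J$ which witnesses that the remaining family fails to satisfy the claim.
The order of removal is a well-order $<_\delta$ of the $\delta$-intervals. For each
$\delta$-interval $J$ we obtain $\xi_\delta(J)<\delta$ such that
\[
Z_\delta(J)=\{J'\in\mathcal J(J,\xi_\delta(J)):
J'\text{ is a $\delta$-interval and }J\le_\delta J'\}
\]
has size at most $\kappa_{\xi_\delta(J)}$.

For each interval $J$ and each $\xi<\theta$, choose $g_\xi(J)\in\mathcal J(J,\xi)$ outside
$Z_\delta(J)$ for all $\delta\in E$ such that $\xi_\delta(J)$ is defined and equal to $\xi$. This
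is possible because at most $\theta\cdot\kappa_\xi=\kappa_\xi$ intervals are excluded.

Fix an interval $J_0$. For $\beta<\theta$, the closure of $\{J_0\}$ under the maps $g_\xi$ with
$\xi<\beta$ has size less than $\theta$. So it consists of $\beta'$-intervals for some $\beta'$
with $\beta<\beta'<\theta$. Iterating this step $\omega$ times gives $\delta\in E$ such that the
closure of $\{J_0\}$ under the maps $g_\xi$ with $\xi<\delta$ consists of $\delta$-intervals. Now
put $J_{n+1}=g_{\xi_\delta(J_n)}(J_n)$. Then $J_{n+1}<_\delta J_n$ for all $n$, a contradiction.
\end{proof}

Take $\delta$ and $\mathcal K$ from the claim. Fix $J_0\in\mathcal K$ and an increasing sequence
$\langle\xi_n:n<\omega\rangle$ cofinal in $\delta$. The number of sequences
$\langle J_n:n<\omega\rangle$ with $J_{n+1}\in\mathcal K\cap\mathcal J(J_n,\xi_n)$ for all $n$ is
\[
\prod_{n<\omega}\kappa_{\xi_n}^+=\kappa_\delta^{\aleph_0}=2^{\kappa_\delta}.
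\]
Consider one such sequence. The meet of the endpoints of $J_{n+1}$ belongs to $J_{n+1}$, so it
has length at least $\kappa_{\xi_n}$. Hence $J_{n+1}\subseteq\cone(t_n)$ for a node $t_n$ of
length $\kappa_{\xi_n}$. The intervals are nested, so $t_n\subseteq t_{n+1}$. The endpoints of
the $J_n$ witness that $B\cap\Q_{\kappa_\delta}$ traps $u=\bigcup_nt_n$, and $u\in\bigcap_nJ_n$ by
Lemma \ref{lem.trap}. Two different sequences have disjoint terms at the first place where they
differ, so they give different nodes $u$.
\end{proof}

We also need a standard consequence of the free set theorem for set mappings, and we include
its short proof.

\begin{lemma}\label{lem.free}
Suppose that $N(x)\subseteq X\setminus\{x\}$ and $|N(x)|<\theta$ for each $x\in X$. Let
$\chi<\theta$, and let $D_i$, $i<\chi$, be subsets of $X$ of size greater than $\theta$. Then
there are $x_i\in D_i$ such that $x_i\notin N(x_j)$ for all $i,j<\chi$.
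\end{lemma}

\begin{proof}
Choose pairwise distinct points $x_i^\alpha\in D_i$ for $i<\chi$ and $\alpha<\theta^+$. Let
$M(\alpha)$ be the set of $\beta$ such that $x_i^\beta\in N(x_j^\alpha)$ for some $i,j$. Then
$|M(\alpha)|<\theta$, so $M(\alpha)\cap\alpha$ is bounded in $\alpha$ when $\cf\alpha=\theta$. By
Fodor's lemma there are a stationary $T\subseteq\theta^+$ and $\gamma<\min T$ with
$M(\alpha)\cap\alpha\subseteq\gamma$ for all $\alpha\in T$. Choose an increasing sequence
$\langle\alpha_i:i<\chi\rangle$ from $T$ with $\alpha_i\notin\bigcup_{j<i}M(\alpha_j)$, and put
$x_i=x_i^{\alpha_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.uncountable}]
For $\delta\in E$ there are at most $2^{\kappa_\delta}$ sets that are $\delta$-rich, and each traps
$2^{\kappa_\delta}$ nodes. So by recursion we can choose pairwise distinct nodes
$u(\delta,D)\in{}^{\kappa_\delta}2$, one for each $\delta$-rich $D$, such that $D$ traps
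$u(\delta,D)$.

By recursion on the length of $y\in\Q_\kappa$, we define a set $N(y)$ of fewer than $\theta$ nodes,
all shorter than $y$, such that
\begin{enumerate}
\item[(1)] $x\notin N(x')$ for all $x,x'\in N(y)$;
\item[(2)] $N(y)\cap D\ne\emptyset$ whenever $u(\delta,D)\subseteq y$.
\end{enumerate}
There are fewer than $\theta$ ordinals $\delta$ with $\kappa_\delta\le\lg(y)$, and for each of them
at most one $D$ has $u(\delta,D)\subseteq y$. Each such $D$ has size greater than $\theta$ and
consists of nodes shorter than $y$. Hence Lemma \ref{lem.free}, applied to the set of nodes shorter
than $y$, provides $N(y)$.

Join each $y$ to the members of $N(y)$. The vertices of a triangle would have different lengths,
and the two shorter ones would belong to $N(y)$ for the longest one $y$. This contradicts (1), so
the graph is triangle-free.

Let $B$ be a copy of $\Q_\kappa$. By Lemma \ref{lem.rich}, the set $D=B\cap\Q_{\kappa_\delta}$ is
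$\delta$-rich for some $\delta\in E$. By Lemma \ref{lem.trap}, some $y\in B$ extends $u(\delta,D)$.
By (2), $y$ has a neighbor in $D\subseteq B$. Thus no copy is independent.
\end{proof}

\section{A proof of the Homogeneity Theorem}\label{sec.proof}

We first treat a single factor with many colors, then pass to products, and finally construct the
model for Theorem \ref{thm.model}. Conclusions like that of the next lemma were obtained by forcing
in \cite{Sh289,Sh288}. Our proof is a transfinite form of the method of saturated pairs, which
Dilip Raghavan and Stevo Todorcevic \cite{RT} used for countable targets.

\begin{lemma}\label{lem.single}
Assume $\Ext(\rho)$ and let $L={}^\rho2$. Let $\Theta$ be a doubly ordered set of size less than
$\rho$, and let $c$ be a coloring of $L^2$ with fewer than $\rho$ colors. Then some order embedding
$e:\Theta\to L$ is homogeneous for $c$.
\end{lemma}

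\begin{proof}
Let $\F$ be the filter of subsets of $L$ whose complements have size at most $\rho$, and fix a
$\rho$-system $\langle\F_p:p\in R\rangle$ over $\F$. Put $c'(x,y)=(c(x,y),c(y,x))$. The letters
$\beta$ and $\gamma$ will range over the values of $c'$, of which there are fewer than $\rho$. Define
\begin{align*}
N_\gamma(x)&=\{y\in L:c'(x,y)=\gamma\},\\
S_\gamma(q)&=\{x\in L:N_\gamma(x)\in\F_{q'}\text{ for some }q'\le q\}.
\end{align*}
The set $S_\gamma(q)$ shrinks as $q$ is strengthened, and $L=\bigcup_\gamma S_\gamma(q)$ for every
$q$ by (iii). Call $(p,q)$ \emph{$\gamma$-saturated} if $S_\gamma(q')\in\F_p$ for all $q'\le q$. This
property is preserved when $p$ and $q$ are strengthened.

\begin{claim}\label{claim.sat}
Every pair of conditions can be strengthened to a pair that is $\gamma$-saturated for some $\gamma$.
\end{claim}

\begin{proof}
Suppose that some pair cannot. Starting from it, build a descending sequence of pairs that treats
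each $\gamma$ in turn, taking lower bounds at limit stages. The current pair $(p,q)$ is not
$\gamma$-saturated, so there is $q'\le q$ with $S_\gamma(q')\notin\F_p$. By (ii) there is $p'\le p$
with $L\setminus S_\gamma(q')\in\F_{p'}$, and we continue from $(p',q')$. A lower bound $(p^*,q^*)$
for the whole sequence has $L\setminus S_\gamma(q^*)\in\F_{p^*}$ for every $\gamma$. These sets have
empty intersection, which contradicts the completeness of $\F_{p^*}$.
\end{proof}

Call $(q_0,q_1)$ a \emph{$(\beta,\gamma)$-pair} if $(q_0,q_1)$ is $\beta$-saturated, $(q_1,q_0)$ is
$\gamma$-saturated, and there are $Y_0\in\F_{q_0}$ and $Y_1\in\F_{q_1}$ with every element of $Y_0$
below every element of $Y_1$. This too is preserved by strengthening.

\begin{claim}\label{claim.pair}
There are $p^*$, $\beta$ and $\gamma$ such that for every $p\le p^*$ there is a
$(\beta,\gamma)$-pair of conditions below $p$.
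\end{claim}

\begin{proof}
We first show that below any $p$ there is a $(\beta,\gamma)$-pair for some $\beta,\gamma$. Since
$\F_p$ is $\rho^+$-complete and contains no singleton, there is a least $i<\rho$ such that neither
$\{x:x(i)=0\}$ nor $\{x:x(i)=1\}$ belongs to $\F_p$. By completeness, $\{x:w\subseteq x\}\in\F_p$ for
some $w\in{}^i2$. By (ii), for $\varepsilon<2$ there is $q_\varepsilon\le p$ with
$\{x:w\cat\varepsilon\subseteq x\}\in\F_{q_\varepsilon}$. Now apply Claim \ref{claim.sat} twice, once
in each direction.

If the present claim failed, we could treat each $(\beta,\gamma)$ in turn along a descending sequence
of length less than $\rho$, passing to a condition with no $(\beta,\gamma)$-pair below it. A lower
bound would contradict the previous paragraph.
\end{proof}

Fix $p^*$, $\beta$ and $\gamma$ as in Claim \ref{claim.pair}. By (iii) we may assume that $c(x,x)$ is
constant for $x$ in some $Y^*\in\F_{p^*}$. Let $\chi=|\Theta|$. Using the claim at successor steps and
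closure at limit steps, choose $p_w\le p^*$ for $w\in{}^{\chi\ge}2$, descending along branches, so
that $(p_{w\cat0},p_{w\cat1})$ is always a $(\beta,\gamma)$-pair.

The order $(\Theta,<)$ embeds in ${}^\chi2$: enumerate $\Theta$ and send $a$ to the characteristic
function of $\{b:b\le a\}$. We therefore get conditions $p_a$, $a\in\Theta$, such that $(p_a,p_b)$ is a
$(\beta,\gamma)$-pair whenever $a<b$. For distinct $a,b$, let $\gamma(a,b)$ be $\beta$ if $a<b$ and
$\gamma$ if $b<a$. Then $(p_a,p_b)$ is $\gamma(a,b)$-saturated. By completeness there are sets
$Y_a\subseteq Y^*$ in $\F_{p_a}$ such that $Y_a$ lies entirely below $Y_b$ whenever $a<b$.

We define $e(a)$ by recursion along $\prec$. For each $b$ not yet treated we maintain a condition
$q_b$, initially $p_b$, and we take lower bounds at limit stages. The requirement is that
\[
N_{\gamma(a',b)}(e(a'))\in\F_{q_b}\qquad\text{for all $a'$ already treated.}
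\]
At stage $a$, choose
\[
e(a)\in Y_a\cap\bigcap_{a'\prec a}N_{\gamma(a',a)}(e(a'))
\cap\bigcap_{b\succ a}S_{\gamma(a,b)}(q_b).
\]
This is an intersection of fewer than $\rho$ members of $\F_{q_a}$, by the requirement and by
saturation, so it is nonempty. For each $b\succ a$ we have $e(a)\in S_{\gamma(a,b)}(q_b)$, so we can
strengthen $q_b$ to put $N_{\gamma(a,b)}(e(a))$ into $\F_{q_b}$. This maintains the requirement.

The map $e$ preserves $<$ because $e(a)\in Y_a$. The value $c(e(a),e(a))$ is constant, and
$c'(e(a),e(b))=\gamma(a,b)$ whenever $a\prec b$. Hence $e$ is homogeneous for $c$.
\end{proof}

For finitely many factors one could now homogenize the coordinates from the last to the first. With
infinitely many there is no last coordinate. We get around this by a second use of $\Ext$, which lets
us decide the colors before choosing the embeddings. Collapsed large cardinals were used for a similar
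purpose, for colorings of ordinals, by Shelah \cite{Sh124}.

\begin{proof}[Proof of Theorem \ref{thm.hom}]
Choose cardinals $\nu_n,\rho_n<\kappa$ such that $\Ext(\nu_n)$ and $\Ext(\rho_n)$ hold and
\[
|\Theta_n|<\rho_n,\qquad 2^{\nu_n}<\rho_n,\qquad 2^{\rho_n}<\nu_{n+1}.
\]
Let $L_n={}^{\rho_n}2$, and let $X_n$ be the set of order embeddings of $\Theta_n$ into $L_n$. For a
finite coloring $c$ of $L_n^2$, let $H(c)$ be the set of $e\in X_n$ that are homogeneous for $c$. Any
$\nu_n$ finite colorings can be combined into one coloring with at most $2^{\nu_n}<\rho_n$ colors. So,
by Lemma \ref{lem.single}, the sets $H(c)$ generate a $\nu_n^+$-complete filter on $X_n$. Fix a
$\nu_n$-system $\langle\F^n_p:p\in R_n\rangle$ over this filter. The full product $R=\prod_nR_n$ is
countably closed.

We prove the following statement by induction on $m$.
\begin{quote}
$(*)_m$\quad For every finite coloring $c$ of $(\prod_{i<m}L_i)^2$ and every $p\in R$, there are
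$q\le p$ and sets $Z_i\in\F^i_{q(i)}$, $i<m$, such that every member of $\prod_{i<m}Z_i$ is
homogeneous for $c$.
\end{quote}
The case $m=0$ is trivial. Assume $(*)_m$, and let $c$ be a finite coloring of
$(\prod_{i\le m}L_i)^2$. For $x,y\in\prod_{i<m}L_i$, define a coloring of $L_m^2$ by
\[
c_{x,y}(u,v)=c(x\cat\langle u\rangle,\,y\cat\langle v\rangle).
\]
Each $e\in H(c_{x,y})$ has a \emph{table}, namely the function that assigns to each pattern occurring
in $\Theta_m$ the corresponding value of $c_{x,y}$. There are only finitely many possible tables, and
there are fewer than $\nu_m$ pairs $(x,y)$. Apply (iii) once for each pair, using the closure of $R_m$
and then the completeness of the filter. We obtain $r\le p(m)$, a set $Z_m\in\F^m_r$ and tables
$d(x,y)$ such that, for all $x,y$, every $e\in Z_m$ belongs to $H(c_{x,y})$ and has table $d(x,y)$.

Now $d$ is a finite coloring of $(\prod_{i<m}L_i)^2$. Apply $(*)_m$ to $d$ and to the condition obtained
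from $p$ by replacing $p(m)$ with $r$. This gives $q$ and $Z_i$ for $i<m$, and we still have
$Z_m\in\F^m_{q(m)}$. Suppose that $e_i\in Z_i$ for $i\le m$ and that $a,b\in\prod_{i\le m}\Theta_i$. Then
$c(e(a),e(b))$ is the value of the table $d(e(a\rest m),e(b\rest m))$ at the pattern of $(a(m),b(m))$.
That table depends only on the patterns at the coordinates below $m$. This proves $(*)_{m+1}$.

Given countably many colorings, apply these statements to them one after another along a descending
sequence in $R$, and let $q$ be a lower bound. For each $i$ we have produced countably many sets $Z_i$,
all belonging to $\F^i_{q(i)}$. Choose $e_i\in X_i$ in all of them. Then $\langle e_i:i<\omega\rangle$ is
homogeneous for all the given colorings.
\end{proof}

It remains to obtain $\Ext$. The argument is the usual lifting argument from \cite{Ma}. It uses the
following absorption property of the Levy collapse; see \cite{Ma} or \cite[Section 14]{Cu}. Let
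$\rho<\mu<\mu'$, with $\rho$ regular and $\mu,\mu'$ inaccessible, and let $\dot S$ be a
$\Col(\rho,{<}\mu)$-name for a separative $\rho$-closed poset of size less than $\mu'$. Then the inclusion
of $\Col(\rho,{<}\mu)$ in $\Col(\rho,{<}\mu')$ extends to a complete embedding of
$\Col(\rho,{<}\mu)*\dot S$ into the completion of $\Col(\rho,{<}\mu')$, with a quotient that is equivalent
to a $\rho$-closed poset.

\begin{lemma}\label{lem.collapse}
Let $\rho$ be regular and uncountable, let $\mu>\rho$ be supercompact, and let $\dot S$ be a
$\Col(\rho,{<}\mu)$-name for a separative $\mu$-directed closed poset. Then $\Col(\rho,{<}\mu)*\dot S$
forces $\Ext(\rho)$.
\end{lemma}

\begin{proof}
Let $G*H$ be generic. In $V[G*H]$ we have $\mu=\rho^+$. Let $\F$ be a $\mu$-complete filter on a set $X$ in
that model. Choose a cardinal $\lambda\ge\mu$ that bounds both $|\F|$ and the hereditary size of
$\Col(\rho,{<}\mu)*\dot S$. In $V$, let $j:V\to M$ be an elementary embedding with critical point $\mu$ such
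that $j(\mu)>\lambda$ and ${}^\lambda M\subseteq M$. Then $M[G*H]$ is closed under $\lambda$-sequences in
$V[G*H]$.

By absorption in $M$, there is a $\rho$-closed poset $R^0\in M[G*H]$ that adds an $M$-generic filter
$G'\supseteq G$ on $\Col(\rho,{<}j(\mu))$ with $H\in M[G']$. The embedding lifts to $j:V[G]\to M[G']$. The set
$j[H]$ belongs to $M[G']$, is directed, and has size less than $j(\mu)$ there, so it has a lower bound in
$j(S)$. Let $R^1$ be $j(S)$ below this bound. The poset $R=R^0*\dot R^1$ is $\rho$-closed in $M[G*H]$, and
hence in $V[G*H]$. After forcing with $R$ over $V[G*H]$, the embedding lifts to $j:V[G*H]\to M'$, where $M'$ is
the resulting extension of $M$.

Since $j[\lambda]\in M$, the set $j[\F]$ belongs to $M'$ and has size less than $j(\mu)$ there. The filter
$j(\F)$ is $j(\mu)$-complete in $M'$, so there is $z\in\bigcap j[\F]$. Fix an $R$-name $\dot z$ for such a
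point, and in $V[G*H]$ put
\[
\F_p=\{Y\subseteq X:p\Vdash_R\dot z\in j(Y)\}.
\]
These filters are $\rho^+$-complete because the critical point of $j$ is greater than $\rho$. Conditions (i)
and (ii) of Definition \ref{def.ext} follow from the choice of $\dot z$ and the properties of the forcing
relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.model}]
The standard forcing of the GCH preserves supercompact cardinals. So we may assume that the GCH holds and that
$\mu_1<\mu_2<\cdots$ are supercompact. Put $\mu_0=\omega_1$, and force with the full support iteration of the
collapses $\Col(\mu_n,{<}\mu_{n+1})$, $n<\omega$. In the extension $\mu_n=\aleph_{n+1}$ and the GCH holds.

Fix $n$. The part of the iteration before $\Col(\mu_n,{<}\mu_{n+1})$ has size less than $\mu_{n+1}$, so it
preserves the supercompactness of $\mu_{n+1}$. The part after that collapse is separative and
$\mu_{n+1}$-directed closed. By Lemma \ref{lem.collapse}, $\Ext(\mu_n)$ holds in the final model.
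\end{proof}

\section{Further remarks and questions}\label{sec.remarks}

The cardinal $\aleph_0$ in Theorem \ref{thm.positive} cannot be increased. The graph that joins nodes of
different heights has no uncountable complete subgraph, and by Lemma \ref{lem.basic}(c) it has no independent
copy.

Combining Theorems \ref{thm.cohen} and \ref{thm.uncountable} with the theorem of Erd\H{o}s, Milner and Rado
shows that their restriction to regular cardinals can be exactly right.

\begin{cor}
After one Cohen real is added to a model of the GCH, the following are equivalent for every $\alpha$:
$\eta_\alpha\to(\eta_\alpha,\aleph_0)^2$; $\eta_\alpha\to(\eta_\alpha,3)^2$; $\aleph_\alpha$ is regular.
\end{cor}

Theorem \ref{thm.cohen} also shows that $\eta_\omega\to(\eta_\omega,3)^2$ does not follow from any consistent
large cardinal hypothesis that is preserved by Cohen forcing. We have not shown that large cardinals are needed
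for the consistency of this relation.

\begin{question}
What is the consistency strength of the GCH together with $\eta_\omega\to(\eta_\omega,\aleph_0)^2$? Does
$\eta_\omega\to(\eta_\omega,3)^2$ fail in $L$?
\end{question}

The two relations of Erd\H{o}s, Milner and Rado have the same truth value in each of our models.

\begin{question}
Is it consistent that $\eta_\omega\to(\eta_\omega,3)^2$ while
$\eta_\omega\nrightarrow(\eta_\omega,\aleph_0)^2$?
\end{question}

Finally, the counting in Section \ref{sec.unc} depends on cardinal arithmetic, whereas Theorem \ref{thm.cohen}
does not.

\begin{question}
Does Theorem \ref{thm.uncountable} hold without the assumption that $\aleph_\alpha$ is a strong limit?
\end{question}

\end{document}
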